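# Collinear triples in multiplicative subgroups: the second term, and the exponent 1/6 for trinomial sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\le\mathbb F_p^*$ have order $n$. Macourt, Shkredov and Shparlinski estimated the number $T_\lambda(G)$ of collinear triples attached to $G$, and used this to bound exponential sums with trinomials. The recent Szemerédi–Trotter theorem over $\mathbb F_p$ improves their estimate to $T_\lambda(G)=n^6/p+O(n^4\log n)$. We obtain the optimal error term $O(n^4)$ for every $\lambda$ when $n\ge p^{3/4}$, and for all $\lambda$ outside $\log^3(n+2)$ cosets of $G$ when $n$ is arbitrary. We also identify the second term of the asymptotic formula. For trinomial sums we raise the saving exponent from $1/8$ to $1/6$ throughout the range of the earlier bound.

## 1. Known results and new results

Throughout, $p$ is an odd prime, $\mathbf e_p(u)=\exp(2\pi iu/p)$, and implied constants are absolute. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

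### 1.1 Collinear triples

Let $G\le \mathbb F_p^*$ have order $n\ge2$. For $\lambda,\mu\in\mathbb F_p^*$, let $T_{\lambda,\mu}$ be the number of solutions, with nonzero denominators, of
$$
\frac{u_1-\lambda v_1}{u_1-\lambda w_1}=\frac{u_2-\mu v_2}{u_2-\mu w_2},\qquad u_i,v_i,w_i\in G .
$$
Put $T_\lambda(G)=T_{1,\lambda}$. The main theorem of Macourt, Shkredov and Shparlinski [6, Theorem 1.2] is
$$
T_\lambda(G)-\frac{n^6}{p}\ll
\begin{cases}
p^{1/2}n^{7/2},& n\ge p^{2/3},\\
p^{-1/2}n^5,& p^{1/2}\log p\le n<p^{2/3},\\
n^4\log n,& n<p^{1/2}\log p.
\end{cases}
$$
It builds on work of Shkredov [10] for small $n$ and of Macourt [4] for large $n$. Macourt, Petridis, Shkredov and Shparlinski [5] gave a version for two subgroups.

In 2026 Lewko proved the following theorem. Miao and Xie [7] independently obtained a similar estimate.

**Theorem ST** (Lewko [3, Theorem 1]). *The number of incidences between $r$ points and $s$ lines in $\mathbb F_p^2$ is at most*
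$$3(rs)^{2/3}+r+s+rs/p.$$

By the standard dyadic argument, this gives
$$
T_\lambda(G)=\frac{n^6}{p}+O\big(n^4\log\min\{n,\,2p/n\}\big). \tag{1}
$$
We regard (1) as the state of the art and claim no credit for it. Its error term is $O(n^4)$ only when $n\ll1$ or $n\gg p$. For general sets the logarithm is necessary, since the grid $\{1,\dots,n\}^2$ has $\gg n^4\log n$ collinear triples.

To go beyond (1), define
$$
\kappa(\lambda,\mu)=1+[\lambda/\mu\in G]+[\lambda,\mu\in G],\qquad
\Delta(\lambda,\mu)=T_{\lambda,\mu}-\frac{n^6}{p}-\kappa(\lambda,\mu)\,n^4 .
$$
Both depend only on the class of $(\lambda,\mu)$ in $\Gamma=(\mathbb F_p^*/G)^2$. Put
$$L=\log\big(2+\min\{n,\ p^3/n^4\}\big).$$

**Theorem 1.**

(a) *For all $\lambda,\mu\in\mathbb F_p^*$,*
$$\Delta(\lambda,\mu)\ll \min\{n^4L,\ n^2p^{3/2}+n^5/p\}.$$

(b) *For every integer $1\le K\le n^2$, the bound*
$$\Delta(\lambda,\mu)\ll n^4\big(LK^{-1/3}+n/p\big)$$
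*holds for all classes in $\Gamma$, with fewer than $K$ exceptions.*

Write $\kappa_\lambda=\kappa(1,\lambda)$. This equals $3$ if $\lambda\in G$ and $1$ otherwise.

**Corollary 2.** *The estimate*
$$T_\lambda(G)=n^6/p+O(n^4) \tag{2}$$
*holds for every $\lambda$ if $n\ge p^{3/4}$. For arbitrary $n$, it holds for all $\lambda$ outside at most $\log^3(n+2)$ cosets of $G$. Moreover:*

(i) *If $\varepsilon>0$ and $p^{3/4+\varepsilon}\le n\le p^{1-\varepsilon}$, then for every $\lambda$,*
$$T_\lambda(G)=n^6/p+\big(\kappa_\lambda+O(p^{-\varepsilon})\big)n^4 .$$

(ii) *If $0<\varepsilon\le 2/3$ and $n$ is arbitrary, then for all $\lambda$ outside at most $n^{3\varepsilon}$ cosets,*
$$T_\lambda(G)=n^6/p+\big(\kappa_\lambda+O(n^{-\varepsilon}\log n+n/p)\big)n^4 .$$

This follows from part (a), and from part (b) with $K=\lceil\log^3(n+2)\rceil$ or $K=\lceil n^{3\varepsilon}\rceil$. For $n<p^{3/4}$ there are $\gg p^{1/4}$ cosets in all, so the exceptions to (2) are very rare. Statements (i) and (ii) show that the error term in (2) is best possible.

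For the multiplicative energy of a shifted subgroup, counting the solutions with zero product separately gives
$$
\mathrm E^\times(G-\lambda)=\frac{n^4}{p}+\big(2+4[\lambda\in G]\big)n^2+\frac{\Delta(\lambda,\lambda)}{n^2}+O(n).
$$
So Theorem 1 sharpens [6, Corollary 4.1] in the same way.

For small subgroups and almost all primes there are no exceptional cosets.

**Theorem 3.** *Let $P\ge3$ and $0<\varepsilon\le1$. For all but $O(\varepsilon^3P/\log P)$ primes $p\in[P,2P]$, estimate (2) holds for every subgroup of order $n\le\varepsilon P^{1/3}$ and every $\lambda$.*

We do not prove (2) for all $p$, $G$ and $\lambda$ simultaneously. In particular, for a given prime and $n\le p^{3/4-\varepsilon}$, the coset of $\lambda=1$ might be exceptional.

### 1.2 Trinomial sums

Let $\chi$ be a multiplicative character, let $a_1,a_2,a_3\in\mathbb F_p^*$, and put
$$S=\sum_{x\in\mathbb F_p^*}\chi(x)\,\mathbf e_p(a_1x^k+a_2x^\ell+a_3x^m).$$
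As in [6], set
$$d=\gcd(k,p-1),\quad e=\gcd(\ell,p-1),\quad f=\gcd(m,p-1),$$
$$g=d/\gcd(d,f),\qquad h=e/\gcd(e,f).$$
By symmetry we may assume $g\ge h$.

Theorem 1.5 of [6] and its refinement in [5] assume $f\ge g$. Since $fg=\operatorname{lcm}(d,f)<p$, they then both read
$$S\ll p\Big(\frac{f\log p}{gh}\Big)^{1/8}. \tag{3}$$
Without the assumption $f\ge g$, the argument of [5] gives (3) with the additional terms $p^{7/8}f^{1/8}+ph^{-1/4}$. Other bounds, such as those in [1] and [11], depend on the sizes or the differences of the exponents and are not directly comparable.

**Theorem 4.** *If $g\ge h$, then*
$$S\ll p\Big(\frac{f\log 2h}{gh}\Big)^{1/6}+\frac{p}{h^{1/2}} .$$
*The second term may be omitted if $fh^2\ge g$, and in particular if $f\ge g$.*

This improves (3) wherever (3) is nontrivial. For example, up to logarithms:

- if $f,g,h\asymp p^{1/3}$, the bound falls from $p^{23/24}$ to $p^{17/18}$;
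- if $f=1$ and $g,h\asymp p^{1/2}$, it falls from $p^{7/8}$ to $p^{5/6}$.

The same proof gives a bound for arbitrary sets.

**Theorem 5.** *Let $\mathcal X,\mathcal Y,\mathcal Z\subseteq\mathbb F_p^*$ have sizes $X,Y,Z$ with $Y\ge Z\ge1$. For complex weights of modulus at most $1$,*
$$
\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\sum_{z\in\mathcal Z}\rho_{x,y}\sigma_{x,z}\tau_{y,z}\mathbf e_p(xyz)
\ll (p\log 2Z)^{1/6}(XYZ)^{5/6}+XYZ^{1/2}+X^{5/6}YZ .
$$
*The last term may be omitted if $\tau\equiv1$.*

For subgroups, [5] gives $p^{1/8+o(1)}(XYZ)^{7/8}+XYZ^{3/4}+X^{7/8}YZ$. That bound and (3) come from the eighth-power argument of Petridis and Shparlinski [8]. Inserting Theorem ST into that argument still gives the exponent $1/8$.

We instead identify a sixth moment of singular values directly with a count of collinear triples. This is in the spirit of Shkredov's eigenvalue method. Indeed, for $\mathcal X,\mathcal Y,\mathcal Z$ cosets of $G$ and trivial weights, Theorem 5 recovers his bound $p^{1/6}n^{1/2}\log^{1/6}n$ for exponential sums over $G$ [9].

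## 2. Proof of Theorem 1

We express $\Delta$ as a correlation of cyclotomic numbers. We then show that many cosets cannot all be unusually rich on the lines that are rich for $G\times G$, because their union would violate Theorem ST.

### 2.1 An identity

Regard each element of $\Gamma$ as a subset of $(\mathbb F_p^*)^2$ of size $n^2$. Write $1$ for the identity element $G\times G$. Define the cyclotomic numbers
$$c(\xi)=\#\{(a,b)\in\xi:\ a+b=1\},\qquad \xi\in\Gamma .$$
If $(a,b)\in\xi$, then the line $ax+by=1$ contains exactly $c(\xi\theta)$ points of the class $\theta$.

Since $\sum_\xi c(\xi)=p-2$, the mean of $c$ is $\nu=n^2(p-2)/(p-1)^2$. It satisfies
$$0\le n^2/p-\nu\le 1/p,\qquad \nu(p-2)=n^2+O(n). \tag{4}$$
Put
$$\phi=c-\nu,\qquad \nu_0=\lfloor\nu\rfloor,\qquad q=(c-\nu_0)(c-\nu_0-1).$$
If $q(\xi)\neq0$, then $c(\xi)\le\nu_0-1$ or $c(\xi)\ge\nu_0+2$. In either case $|\phi(\xi)|\ge1$ and $0<q(\xi)\le|\phi(\xi)|(|\phi(\xi)|+1)$. Thus
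$$0\le q\le 2\phi^2\,[\,|\phi|\ge1\,]. \tag{5}$$

Fix $\theta=\lambda G\times\mu G$, and put
$$\delta=[\theta=1],\qquad \omega=|\lambda G\cap\mu G|=n[\lambda/\mu\in G].$$
Divide the numerator and denominator of each side of the defining equation by $u_i$. This shows that $T_{\lambda,\mu}/n^2$ counts the pairs $(x,y),(x',y')\in\theta$ with
$$\frac{1-x}{1-x'}=\frac{1-y}{1-y'},\qquad x',y'\ne1 .$$
Both sides vanish for exactly $\delta(n-1)^2$ pairs. The remaining pairs number $\sum_{s\ne0}r(s)^2$, where
$$r(s)=\#\{(x,y)\in\theta:\ x\ne1,\ 1-y=s(1-x)\}.$$

We have $r(1)=\omega-\delta$. The lines through $(1,1)$ with slope $s\ne0,1$ are precisely the lines $ax+by=1$ with $ab\ne0$ and $a+b=1$. Exactly $c(\xi)$ of them have $(a,b)\in\xi$, and for each of these $r(s)=c(\xi\theta)-\delta$. Therefore
$$
\frac{T_{\lambda,\mu}}{n^2}=\delta(n-1)^2+(\omega-\delta)^2+\sum_\xi c(\xi)\big(c(\xi\theta)-\delta\big)^2 .
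$$
Similarly, the sum
$$N_\theta=\sum_\xi c(\xi)\big(c(\xi\theta)-\delta\big)=\sum_{s\ne0,1}r(s)$$
counts the points $(x,y)\in\theta$ with $x\ne1$, $y\ne1$ and $x\ne y$. Hence
$$n^2-3n\le N_\theta\le n^2,\qquad N_1=\sum_\xi c(\xi)(c(\xi)-1). \tag{6}$$
Since $(t-\delta)^2=t(t-1)+(1-2\delta)(t-\delta)$ for $\delta\in\{0,1\}$, we obtain
$$
\frac{T_{\lambda,\mu}}{n^2}=\delta(n-1)^2+(\omega-\delta)^2+(1-2\delta)N_\theta+V(\theta), \tag{7}
$$
where $V(\theta)=\sum_\xi c(\xi)\,c(\xi\theta)\big(c(\xi\theta)-1\big)$.

**Lemma 6.** *Let $R(\theta)=\sum_\xi\phi(\xi)q(\xi\theta)$. Then*
$$\Delta(\theta)/n^2=R(\theta)+O\big(\delta\min\{p,n^2\}+n+n^3/p\big).$$

*Proof.* In $V(\theta)$ write $c(\xi)=\nu+\phi(\xi)$. Using $c(c-1)=q+2\nu_0c-\nu_0(\nu_0+1)$ and $\sum\phi=0$, we get
$$V(\theta)=\nu N_1+R(\theta)+2\nu_0\sum_\xi\phi(\xi)c(\xi\theta).$$
By (4) and (6), we have $\nu N_1=n^4/p+O(n^3/p)$ and
$$\sum_\xi\phi(\xi)c(\xi\theta)=N_\theta+\delta(p-2)-\nu(p-2)=\delta(p-2)+O(n).$$
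Substitute these into (7). Since $\kappa n^2=n^2+\omega^2+\delta n^2$ and $N_\theta=\nu(p-2)+O(n)$, the result is
$$\Delta(\theta)/n^2=R(\theta)-2\delta(\nu-\nu_0)(p-2)+O(n+n^3/p).$$
Finally, $0\le\nu-\nu_0\le\min\{1,n^2/p\}$. ∎

### 2.2 Discrepancy estimates

**Lemma 7.** *We have $\sum_\xi\phi(\xi)^2\le p$. Also, for all $A,B\subseteq\Gamma$,*
$$\Big|\sum_{\xi\in A}\sum_{\theta\in B}\phi(\xi\theta)\Big|\le 4\big(n|A||B|\big)^{2/3}+|A|+|B| .$$

*Proof.* A character of $\Gamma$ is a pair $(\chi_1,\chi_2)$ of multiplicative characters trivial on $G$. The Fourier transform of $\phi$ vanishes at the trivial pair. At any other pair it is a Jacobi sum $\sum_{a\ne0,1}\chi_1(a)\chi_2(1-a)$, which has modulus at most $\sqrt p$. By Parseval's identity,
$$\sum_{\theta\in\Gamma}\Big|\sum_{\xi\in A}\phi(\xi\theta)\Big|^2\le p|A| .$$
Taking $A=\{1\}$ gives the first claim.

Put $Q=|A||B|$. By Cauchy–Schwarz, the double sum in the lemma is at most $\sqrt{pQ}$ in modulus. If $Q\ge p^3/n^4$, this is at most $(nQ)^{2/3}$.

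Now suppose $Q<p^3/n^4$, so that $\nu Q\le n^2Q/p\le(nQ)^{2/3}$. Take the $n^2|B|$ points in the classes of $B$, and the $n^2|A|$ distinct lines $ax+by=1$ with $(a,b)$ in a class of $A$. They have $n^2\sum_{A}\sum_{B}c(\xi\theta)$ incidences. Theorem ST gives
$$0\le\sum_{\xi\in A}\sum_{\theta\in B}c(\xi\theta)\le3(nQ)^{2/3}+|A|+|B|+n^2Q/p .$$
Subtracting $\nu Q$ proves the lemma. ∎

**Lemma 8.** *For $t\ge1$ let $A_t=\{\xi:|\phi(\xi)|\ge t\}$. Then $|A_t|\le n^2$ and*
$$|A_t|\ll\min\{n^2/t^3,\ p/t^2\}.$$
*In particular, $A_t$ is empty unless $t\ll n^{2/3}$.*

*Proof.* The bound $|A_t|\le p/t^2$ follows from $\sum\phi^2\le p$. It gives $|A_1|\le n^2$ when $n^2\ge p$. When $n^2<p$ we have $0<\nu<1$. Then $c\ge2$ on $A_1$, so $|A_1|\le N_1\le n^2$ by (6).

It remains to prove $|A_t|\ll n^2/t^3$ for $t\ge4$. Let $A$ be one of the sets $\{\phi\ge t\}$ and $\{\phi\le-t\}$, and suppose it is nonempty. Lemma 7 with $B=\{1\}$ gives
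$$t|A|\le4(n|A|)^{2/3}+2|A|.$$
Hence $|A|\le512\,n^2/t^3$. ∎

### 2.3 Completion of the proof

We claim that every $B\subseteq\Gamma$ with $1\le|B|\le n^2$ satisfies
$$\sum_{\theta\in B}|R(\theta)|\ll n^2L\,|B|^{2/3}. \tag{8}$$
After splitting $B$ in two, we may assume that $R$ has constant sign on $B$. Put $\Phi(\xi)=\sum_{\theta\in B}\phi(\xi\theta^{-1})$. By (5),
$$
\sum_{\theta\in B}|R(\theta)|=\Big|\sum_\xi q(\xi)\Phi(\xi)\Big|
\le 8\sum_{t=1,2,4,\dots}t^2\sum_{\xi\in A_t}|\Phi(\xi)| .
$$
Suppose $A_t$ is nonempty. Split it according to the sign of $\Phi$, and apply Lemma 7 to each part and $B^{-1}$. Since $|A_t|$ and $|B|$ both lie in $[1,n^2]$, the first term of that lemma dominates:
$$\sum_{\xi\in A_t}|\Phi(\xi)|\ll\big(n|A_t||B|\big)^{2/3}.$$
Lemma 8 now gives
$$
\sum_{\theta\in B}|R(\theta)|\ll n^2|B|^{2/3}\sum_{\substack{t=1,2,4,\dots\\ t\ll n^{2/3}}}\min\{1,\ pt/n^2\}^{2/3}.
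$$
The terms with $t\le n^2/p$ form a geometric series with sum $O(1)$. The number of remaining terms is
$$O\big(\log(2+\min\{n^{2/3},\,pn^{-4/3}\})\big)=O(L).$$
This proves (8).

In Lemma 6, the term with $\delta$ occurs for only one class. Also $n|B|\le n^2|B|^{2/3}$. Therefore
$$\sum_{\theta\in B}|\Delta(\theta)|\le C\big(n^4L|B|^{2/3}+|B|\,n^5/p\big)$$
for an absolute constant $C$. So there cannot be $K$ classes with $|\Delta|>Cn^4(LK^{-1/3}+n/p)$. This proves (b).

The case $K=1$ gives $\Delta\ll n^4L$ for every class. Finally, (5) and Lemma 7 give
$$|R(\theta)|\le\max|\phi|\cdot\sum_\xi q(\xi)\le 2p^{3/2}.$$
By Lemma 6, $\Delta\ll n^2p^{3/2}+n^5/p$. This proves (a). ∎

## 3. Proof of Theorem 3

We use the familiar device of taking norms in cyclotomic fields (see, for example, [2]). Let
$$U=\sum_\xi c(\xi)(c(\xi)-1)(c(\xi)-2).$$

Suppose first that $U\le n^2$. By (6),
$$\sum_{c(\xi)\ge2}c(\xi)^3\ll U+N_1\ll n^2.$$
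In $V(\theta)$, the terms with $c(\xi)\le1$ contribute at most $N_1$. By Hölder's inequality, the other terms contribute at most $\sum_{c(\xi)\ge2}c(\xi)^3$. Thus (7) gives $T_{\lambda,\mu}\ll n^4$ for all $\lambda,\mu$. Since $n^2\le p$, this is (2). It therefore suffices to count the primes with $U>n^2$.

Call a quadruple $(x,y,x',y')$ of elements of a group *admissible* if $1,x,y$ are distinct and $1,x,x'$ are distinct. Put
$$D=(1-x)(1-y')-(1-x')(1-y).$$
By §2.1 with $\theta=1$, we have $U=\sum_{s\ne0,1}r(s)(r(s)-1)$. This is the number of admissible quadruples in $G$ with $D=0$.

For an admissible quadruple of complex $n$th roots of unity, $D\ne0$. Indeed, suppose $D=0$ and put $s=(1-y)/(1-x)$, so that $s\notin\{0,1\}$. The similarity $z\mapsto1-s(1-z)$ sends the three distinct points $1,x,x'$ of the unit circle to points $1,y,y'$ of that circle. It therefore preserves the circle and fixes its centre. This forces $s=1$, a contradiction.

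Let $D_n$ be the product of $D$ over all admissible quadruples of complex $n$th roots of unity. It is a nonzero Galois-invariant algebraic integer. So $D_n\in\mathbb Z$ and $1\le|D_n|\le8^{n^4}$.

If $n\mid p-1$, then $p$ splits completely in $\mathbb Q(\zeta_n)$. Reduction modulo a prime above $p$ maps the $n$th roots of unity isomorphically onto $G$. As $p$ is unramified, it follows that $p^U\mid D_n$.

Hence, for each $n$, at most $n^2\log8/\log P$ primes $p\ge P$ have $U>n^2$. Summing over $n\le\varepsilon P^{1/3}$ proves the theorem. ∎

## 4. Proofs of Theorems 4 and 5

Fix sets $\mathcal Y,\mathcal Z$ of sizes $Y\ge Z\ge 1$, and put $W=YZ$. Let $J$ be the number of ordered collinear triples of points $(y_i,z_i)\in\mathcal Y\times\mathcal Z$ with $z_1,z_2,z_3$ distinct. The next lemma is a routine consequence of Theorem ST. We include the proof because we need the main term to have coefficient exactly $1$.

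**Lemma 9.** $J\le W^3/p+O(W^2\log 2Z)$.

*Proof.* Let $l$ run over the $p^2$ lines $y=az+b$. Let $i=i(l)\le Z$ be the number of points of $\mathcal Y\times\mathcal Z$ on $l$, so that $J=\sum_l i(i-1)(i-2)$. The mean of $i$ is $\alpha=W/p$. Also $\sum_l i(i-1)\le W^2$, and hence $\sum_l(i-\alpha)^2\le pW$.

Let $t_0=4\max\{1,\alpha\}$. Suppose that $t_0\le t\le Z$ and that $s$ lines have $i\ge t$. Theorem ST gives $ts/2\le3(Ws)^{2/3}+W$. Since $t^2\le W$, it follows that
$$s\ll W^2/t^3+W/t\ll W^2/t^3.$$
Summing dyadically,
$$\sum_{l:\ i\ge t_0}i^3\ll W^2\log 2Z. \tag{9}$$

If $\alpha\le1$, the lines with $i<4$ contribute at most $\sum_l i(i-1)\le W^2$ to $J$, and we are done.

If $\alpha>1$, we use
$$J\le\sum_l i^3=\frac{W^3}{p}+\sum_l(i+2\alpha)(i-\alpha)^2 .$$
The lines with $i<4\alpha$ contribute at most $6\alpha pW=6W^2$ to the last sum. The others are covered by (9). ∎

For $u\in\mathbb F_p$, let $M_u$ be the matrix $\big(\tau_{y,z}\mathbf e_p(uyz)\big)_{y\in\mathcal Y,\,z\in\mathcal Z}$, where $|\tau_{y,z}|\le1$. Write $\|M_u\|$ for its operator norm.

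**Proposition 10.** *For every $\mathcal X\subseteq\mathbb F_p^*$ of size $X$,*
$$\sum_{u\in\mathcal X}\|M_u\|\ll X^{5/6}\big(pW^2\log 2Z\big)^{1/6}+XY^{1/2}+X^{5/6}W^{1/2}.$$
*The last term may be omitted if $\tau\equiv1$.*

*Proof.* Let $H_u$ be the Hermitian matrix obtained from $M_u^*M_u$ by replacing its diagonal with zeros. Thus
$$H_u(z,z')=\sum_{y\in\mathcal Y}\overline{\tau_{y,z}}\,\tau_{y,z'}\,\mathbf e_p\big(uy(z'-z)\big)\qquad(z\ne z').$$
Let $\beta_u$ be its largest eigenvalue. Since $\operatorname{tr}H_u=0$, we have $\beta_u\ge0$.

The matrix $M_u^*M_u$ is positive semidefinite, with diagonal entries in $[0,Y]$. So every eigenvalue $\beta$ of $H_u$ satisfies $\beta\ge-Y$, and
$$\|M_u\|\le (Y+\beta_u)^{1/2}\le Y^{1/2}+\beta_u^{1/2}. \tag{10}$$
Since $\beta^2(\beta+Y)\ge0$ for every eigenvalue,
$$0\le \beta_u^3\le\operatorname{tr}H_u^3+Y\operatorname{tr}H_u^2 . \tag{11}$$

We sum (11) over $u$. By orthogonality,
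$$Y\sum_{u\in\mathbb F_p}\operatorname{tr}H_u^2\le Y\cdot pYZ^2=pW^2 .$$
Next, $\operatorname{tr}H_u^3$ is a sum over distinct $z_1,z_2,z_3\in\mathcal Z$ and arbitrary $y_1,y_2,y_3\in\mathcal Y$. Each term is a weight of modulus at most $1$, independent of $u$, multiplied by
$$\mathbf e_p\Big(u\big(y_3(z_2-z_1)+y_1(z_3-z_2)+y_2(z_1-z_3)\big)\Big).$$
The coefficient of $u$ vanishes exactly when the three points $(y_i,z_i)$ are collinear. Hence, by Lemma 9,
$$\sum_{u\in\mathbb F_p}\operatorname{tr}H_u^3\le pJ\le W^3+O(pW^2\log 2Z).$$
For general $\tau$, (11) now gives
$$\sum_{u\in\mathbb F_p}\beta_u^3\ll W^3+pW^2\log 2Z.$$

If $\tau\equiv1$, then
$$\operatorname{tr}H_0^3=Y^3Z(Z-1)(Z-2)\ge W^3-3pW^2 .$$
Removing the term $u=0$ therefore cancels $W^3$, and
$$\sum_{u\ne0}\beta_u^3\ll pW^2\log 2Z.$$

In both cases the proposition follows from (10) and Hölder's inequality,
$$\sum_{u\in\mathcal X}\beta_u^{1/2}\le X^{5/6}\Big(\sum_{u\ne0}\beta_u^3\Big)^{1/6}.\qquad ∎$$

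*Proof of Theorem 5.* For fixed $x$, the sum over $y$ and $z$ has modulus at most $W^{1/2}\|M_x\|$. Now apply Proposition 10. ∎

*Proof of Theorem 4.* We begin by averaging as in [6]. Let $G_d$ and $G_e$ be the subgroups of $\mathbb F_p^*$ of orders $d$ and $e$. Since $v^k=1$ on $G_d$ and $w^\ell=1$ on $G_e$,
$$
S=\frac1{de}\sum_{x\in\mathbb F_p^*}\sum_{v\in G_d}\sum_{w\in G_e}\chi(xvw)\,
\mathbf e_p\big(a_1x^kw^k+a_2x^\ell v^\ell+a_3x^mv^mw^m\big).
$$
The map $v\mapsto v^m$ sends $G_d$ onto a subgroup $\mathcal Y$ of order $g$, with fibres of size $d/g$. Likewise $w\mapsto w^m$ sends $G_e$ onto a subgroup $\mathcal Z$ of order $h$, with fibres of size $e/h$.

Let $\rho_{x,y}$ be the average of $\chi(v)\mathbf e_p(a_2x^\ell v^\ell)$ over the fibre above $y$. Let $\sigma_{x,z}$ be the average of $\chi(w)\mathbf e_p(a_1x^kw^k)$ over the fibre above $z$. These weights have modulus at most $1$, and
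$$S=\frac1{gh}\sum_{x\in\mathbb F_p^*}\chi(x)\sum_{y\in\mathcal Y}\sum_{z\in\mathcal Z}\rho_{x,y}\sigma_{x,z}\,\mathbf e_p(a_3x^myz).$$

The values $a_3x^m$ run $f$ times over a set $\mathcal X\subseteq\mathbb F_p^*$ of size $(p-1)/f$. Proposition 10 with $\tau\equiv1$ gives
$$
|S|\le\frac{f}{(gh)^{1/2}}\sum_{u\in\mathcal X}\|M_u\|
\ll\frac{f}{(gh)^{1/2}}\Big(\Big(\frac pf\Big)^{5/6}\big(pg^2h^2\log 2h\big)^{1/6}+\frac pf\,g^{1/2}\Big).
$$
The right side equals $p\big(f\log (2h)/(gh)\big)^{1/6}+ph^{-1/2}$. Finally, $h^{-1/2}\le (f/(gh))^{1/6}$ when $fh^2\ge g$. ∎
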